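\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dVol}{\mathrm{dVol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{A short proof of Macbeth's theorem on the Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Macbeth showed that, in a conformal class which maximizes the Yamabe constant, some weighted average of the trace-free Ricci tensors of the Yamabe metrics is zero. We give a short proof, which deforms the class once, along the average of least $L^2$ norm, and needs no elliptic theory in any other conformal class.
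\end{abstract}

\maketitle

\section{Introduction}

\subsection{The result}

Let $M$ be a closed connected smooth $n$-manifold. By the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{LP}), for each conformal class $c$ on $M$ the \emph{Yamabe constant}
\[
I(c):=\inf_{\gamma\in c}\ \Vol(\gamma)^{2/n-1}\int_M R(\gamma)\,\dVol_\gamma
\]
is a minimum. The minimizers are the \emph{Yamabe metrics} of $c$, and $Y(M):=\sup_c I(c)$ is the \emph{Yamabe invariant} of $M$. We regard $\dVol_\gamma$ as a positive density, and write
\[
z(\gamma):=\Ric(\gamma)-\tfrac1nR(\gamma)\gamma
\]
for the trace-free Ricci tensor. Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Macbeth {\cite[Theorem 1.1]{Mac}}]\label{main}
Suppose that $I(c)=Y(M)$. Then the set $\cF$ of volume-one Yamabe metrics of $c$ carries a Borel probability measure $\mu$ with
\[
\int_{\cF} z(\gamma)\,(\dVol_\gamma)^{1-2/n}\,d\mu(\gamma)=0 .
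\]
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The set $\cF$ has the $C^\infty$ topology. The identity holds at every point of $M$, and also, as in \cite{Mac}, as a Pettis integral in the space of smooth sections.
\item For $n\le2$ every metric is a Yamabe metric with $z=0$, so we assume $n\geq3$.
\end{enumerate}
\end{remarks}

The theorem bears on the question of whether a class with $I(c)=Y(M)$ must contain an Einstein metric. If $\cF$ is a single point, it says that the answer is yes. Anderson \cite[Theorem 1.2]{And} had earlier obtained this answer whenever $\cF$ has at most two points. We make no claim about the general question.

\subsection{The technique}

Macbeth's proof is modelled on arguments of Nadirashvili \cite{Nad} and Fraser and Schoen \cite{FS} for extremal eigenvalues. It applies the Hahn--Banach theorem in the Fr\'echet space of smooth tensor densities, and so requires a first-variation inequality in every distributional direction. That inequality is obtained by approximation, using the $C^\infty$ compactness of Yamabe metrics in \emph{varying} conformal classes. This compactness rests in turn on elliptic estimates of all orders which are uniform in the background metric \cite[Theorem 2.2]{Mac}. Finally, a barycentre theorem gives a measure on a set of tensors, which is lifted to $\cF$.

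Two observations let us do without these steps.
\begin{itemize}
\item Along a path of metrics $g_t$ with fixed volume density, functions which nearly minimize the Yamabe energy of $g_t$ form, as $t\to0$, a minimizing sequence for $g_0$. The $t$-derivative of the energy is continuous on the Sobolev space $H^1$. So to pass to the limit we need only the $H^1$ convergence of minimizing sequences in \emph{one} class.
\item The measure can be chosen at the outset, as one whose average $h$ has least $L^2$ norm. The first-variation inequality in the single smooth direction $h$ then reads $\|h\|_2^2\le0$.
\end{itemize}
The one deep result we quote is the Aubin--Schoen inequality, which is used in \cite{Mac} for the same purpose. The two compactness lemmas that we need for a fixed class are known, but their proofs are short and we include them.

The individual devices all have precedents. Paths with fixed volume density, and the tensors $T(u)$ below, appear in both \cite{And} and \cite{Mac}. Our Proposition \ref{variation} is the smooth case of \cite[Proposition 3.1]{Mac}. It also follows from Anderson's formula for the directional derivatives of $I$ \cite[Proposition 2.4]{And}, whose proof likewise uses smooth compactness in varying classes. We prove it instead by the argument for differentiating a minimum that goes back to Danskin \cite{Dan}. The use of the shortest vector in a convex hull of gradients is the steepest descent construction of minimax theory \cite{DM}. What we contribute is the combination of these ideas into a short proof of Theorem \ref{main}.

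\subsection{Outline}

Section \ref{sect-prelim} contains the analysis in a fixed conformal class. The first observation above is carried out in Section \ref{sect-variation}, and the second, which finishes the proof, in Section \ref{sect-least}.

\section{Preliminaries}\label{sect-prelim}

\subsection{Notation and classical results}

Fix a metric $g\in c$ of volume one. Norms, inner products and integrals over $M$ refer to $g$ unless marked otherwise, and $C$ denotes a constant which may change from one occurrence to the next. Put
\[
p=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad \lambda=I(c),\qquad \lambda_+=\max(\lambda,0),
\]
and let $\Lambda>0$ be the Yamabe constant of the round $n$-sphere. Besides the Sobolev and Rellich theorems and linear elliptic theory for $\Delta_g$, we use the following facts, for which \cite{LP} is a general reference.

\begin{theorem}[Aubin \cite{Aub1,Aub2}, Schoen \cite{Sch}]\label{classical}\leavevmode
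\begin{enumerate}
\item The round metric on $S^n$ is a Yamabe metric. If $(M,c)$ is not conformally diffeomorphic to the round sphere, then $\lambda<\Lambda$.
\item For each $\varepsilon>0$ there is $C_\varepsilon$ such that $\Lambda\|w\|_p^2\le(1+\varepsilon)a\|dw\|_2^2+C_\varepsilon\|w\|_2^2$ for all $w\in H^1(M)$.
\end{enumerate}
\end{theorem}

For the round sphere, Theorem \ref{main} holds with $\mu$ the point mass at a round metric of volume one. \emph{From now on we therefore assume $\lambda<\Lambda$.} Then there is $\theta<1$ such that
\begin{equation}\label{sobolev}
\lambda_+\|w\|_p^2\le\theta a\|dw\|_2^2+C\|w\|_2^2\qquad\text{for all }w\in H^1 .
\end{equation}

For smooth $u>0$, the metric $u^{p-2}g$ has volume density $u^p\,\dVol_g$ and total scalar curvature
\[
E(u):=\int_M a|du|^2+R(g)u^2 .
\]
Smooth positive functions are dense among the nonnegative functions in $H^1$, and $E(|w|)=E(w)$. Hence $E(w)\ge\lambda\|w\|_p^2$ for all $w\in H^1$, and $\lambda$ is the infimum of $E$ on
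\[
\cS:=\{u\in H^1: u\ge0,\ \|u\|_p=1\}.
\]
Let $\cU:=\{u\in\cS:E(u)=\lambda\}$, a closed subset of $H^1$.

\subsection{Compactness in one conformal class}

The first lemma is a standard instance of concentration-compactness \cite{Lio}; see also \cite{ENS}. We follow the splitting argument of Brezis and Lieb \cite{BL}, with the triangle inequality taking the place of their lemma.

\begin{lemma}\label{minimizing}
If $u_k\in\cS$ and $E(u_k)\to\lambda$, then a subsequence converges in $H^1$ to an element of $\cU$. In particular $\cU$ is nonempty.
\end{lemma}

\begin{proof}
Since $\|u_k\|_2\le1$, the sequence is bounded in $H^1$. Pass to a subsequence with weak limit $u$, so that $u\geq0$ and $\|u\|_p\le1$, and put $v_k=u_k-u$. By Rellich's theorem $v_k\to0$ in $L^q$ for $1\le q<p$. Thus $|v_k|^{p/2}$ is bounded in $L^2$ and tends to $0$ in $L^1$, so it tends to $0$ weakly in $L^2$. Pairing it with $u^{p/2}\in L^2$ gives $\|uv_k\|_{p/2}\to0$, and so
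\[
1=\|u^2+2uv_k+v_k^2\|_{p/2}\le\|u\|_p^2+\|v_k\|_p^2+o(1).
\]
Also $E(u_k)=E(u)+a\|dv_k\|_2^2+o(1)$, and $E(u)\geq\lambda\|u\|_p^2$. Together with \eqref{sobolev}, these give
\[
a\|dv_k\|_2^2\le\lambda\bigl(1-\|u\|_p^2\bigr)+o(1)\le\lambda_+\|v_k\|_p^2+o(1)\le\theta a\|dv_k\|_2^2+o(1).
\]
As $\theta<1$, we conclude that $u_k\to u$ in $H^1$, and hence that $u\in\cU$.
\end{proof}

The second lemma, with its proof, is the regularity theory of Trudinger \cite{Tru} and Aubin \cite{Aub2}; compare \cite[Section 4]{LP}.

\begin{lemma}\label{regularity}
The set $\cU$ consists of smooth positive functions, and is compact in $C^\infty(M)$.
\end{lemma}

\begin{proof}
Each $u\in\cU$ minimizes $E(w)-\lambda\|w\|_p^2$ over $H^1$, so it is a weak solution of
\begin{equation}\label{yamabe}
-a\Delta u+R(g)u=\lambda u^{p-1}.
\end{equation}
Fix $\delta>0$ so small that $2+2\delta\le p$ and $\kappa:=(1+2\delta)/(1+\delta)^2>\theta$. For $K>0$, the functions $w=u\min(u,K)^\delta$ and $\phi=u\min(u,K)^{2\delta}$ lie in $H^1$ and satisfy $u\phi=w^2$. Almost everywhere, $\langle du,d\phi\rangle$ equals $\kappa|dw|^2$ where $u<K$, and equals $|dw|^2\ge\kappa|dw|^2$ elsewhere. Testing \eqref{yamabe} with $\phi$, and then using H\"older's inequality and \eqref{sobolev}, we get
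\[
\kappa a\|dw\|_2^2\le\lambda_+\int_M u^{p-2}w^2+C\|w\|_2^2\le\lambda_+\|w\|_p^2+C\|w\|_2^2\le\theta a\|dw\|_2^2+C\|w\|_2^2 .
\]
Since $\|w\|_2^2\le\int_M u^{2+2\delta}\le1$, this bounds $w$ in $H^1$, hence in $L^p$, independently of $u$ and $K$. Letting $K\to\infty$ shows that $\cU$ is bounded in $L^{p(1+\delta)}$.

The rest is the usual bootstrap. By \eqref{yamabe}, a bound on $\cU$ in $L^r$, with $r>p$, gives one in $W^{2,q}$, with $q=r/(p-1)$. If $q<n/2$ this gives a bound in $L^{r'}$, where $\frac1r-\frac1{r'}=(p-2)(\frac1p-\frac1r)$. This gain is positive and increases with $r$, so after finitely many steps $q\geq n/2$. Then $\cU$ is bounded in $L^r$ and $W^{2,r}$ for all finite $r$, and so in $C^{2,\alpha}$ by the Schauder estimates. Being closed in $H^1$, it is compact in $C^2$. Its elements are positive by the strong maximum principle, so by compactness they have a common positive lower bound. The Schauder estimates now bound $\cU$ in every $C^m$, and the Arzel\`a--Ascoli theorem completes the proof.
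\end{proof}

Thus $u\mapsto\gamma=u^{p-2}g$ is a homeomorphism from $\cU$ onto $\cF$, in the $C^\infty$ topologies. Since $p(1-2/n)=2$, the integrand of Theorem \ref{main} becomes
\begin{equation}\label{integrand}
z(\gamma)(\dVol_\gamma)^{1-2/n}=T(u)\,(\dVol_g)^{1-2/n},\qquad\text{where}\quad T(u):=u^2z(u^{p-2}g).
\end{equation}
The map $T$ is continuous from $\cU$ to the space of smooth $g$-trace-free symmetric $2$-tensors, again in the $C^\infty$ topologies.

\section{A first-variation inequality}\label{sect-variation}

\begin{proposition}\label{variation}
Suppose that $\lambda=Y(M)$, and let $h$ be a smooth $g$-trace-free symmetric $2$-tensor. Then $\langle T(u),h\rangle_{L^2}\le0$ for some $u\in\cU$.
\end{proposition}

\begin{proof}
Let $A=g^{-1}h$ and $g_t=g(e^{-tA}\,\cdot\,,\cdot)$, for $|t|\le1$. Since $A$ is trace-free, $\dVol_{g_t}=\dVol_g$. So $I([g_t])$ is the infimum, over the same set $\cS$ for every $t$, of
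\[
E_t(u):=\int_M a|du|_{g_t}^2+R(g_t)u^2 .
\]
Taylor expansion of the coefficients $g_t^{-1}$ and $R(g_t)$ gives a bounded quadratic form $B$ on $H^1$ with
\[
|E_t(u)-E(u)-tB(u)|\le Ct^2\|u\|_{H^1}^2 .
\]

Because $I([g_t])\le Y(M)=\lambda$, for each $t\in(0,1]$ there is $u_t\in\cS$ with $E_t(u_t)\le\lambda+t^2$. The $u_t$ are bounded in $H^1$, since $\|u_t\|_2\le1$ and the $g_t$ are uniformly equivalent metrics with uniformly bounded scalar curvature. Therefore
\[
\bigl(E(u_t)-\lambda\bigr)+tB(u_t)\le Ct^2 .
\]
Here the first term is nonnegative and $B(u_t)$ is bounded. It follows both that $B(u_t)\le Ct$ and that $E(u_t)\to\lambda$ as $t\to0$. By Lemma \ref{minimizing}, along some sequence $t\to0$ the $u_t$ converge in $H^1$ to some $u\in\cU$, and then $B(u)\le0$.

It remains to identify $B(u)$. By Lemma \ref{regularity}, $u$ is smooth and positive, so $E_t(u)$ is the total scalar curvature of $u^{p-2}g_t$. This path of metrics starts at $\gamma=u^{p-2}g$ with trace-free velocity $-u^{p-2}h$. The first variation formula for the total scalar curvature \cite[Proposition 4.17]{Bes} gives
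\[
B(u)=\int_M\bigl\langle\tfrac12R(\gamma)\gamma-\Ric(\gamma),\,-u^{p-2}h\bigr\rangle_\gamma\,\dVol_\gamma
=\int_M u^2\langle z(\gamma),h\rangle_g\,\dVol_g=\langle T(u),h\rangle_{L^2}.\qedhere
\]
\end{proof}

\section{Least-norm argument}\label{sect-least}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{minimizing} and \ref{regularity}, $\cU$ is a nonempty compact metrizable space. For a Borel probability measure $\nu$ on $\cU$, define $h_\nu:=\int_{\cU}T(u)\,d\nu(u)$ pointwise on $M$. Since $T$ is uniformly continuous into each $C^m$, the Riemann sums of this integral converge in $C^\infty$. So $h_\nu$ is a smooth trace-free tensor, and the integral commutes with every continuous linear functional on the space of smooth tensors; that is, it is a Pettis integral.

The probability measures on $\cU$ are weak-$*$ sequentially compact, and if $\nu_k\to\nu$ then $h_{\nu_k}\to h_\nu$ pointwise and boundedly. Hence there is a probability measure $\mu$ for which $h:=h_\mu$ has least $L^2$ norm. For $u\in\cU$ and $s\in[0,1]$, comparison with the measure $(1-s)\mu+s\delta_u$ gives $\|h+s(T(u)-h)\|_2^2\geq\|h\|_2^2$. Differentiating at $s=0$, we obtain
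\[
\langle T(u),h\rangle_{L^2}\ge\|h\|_2^2\qquad\text{for every }u\in\cU .
\]
By Proposition \ref{variation} the left side is nonpositive for some $u$. Thus $h=0$, which by \eqref{integrand} is the required identity.
\end{proof}

\begin{remark}
The hypothesis $I(c)=Y(M)$ is needed only for the inequality $I([g_t])\le I(c)$, for small $t>0$ along one smooth path. The same proof therefore applies when $c$ is merely a local maximum of $I$ in the $C^\infty$ topology.
\end{remark}

\begin{thebibliography}{Aub76b}

\bibitem[And05]{And} M.~T. Anderson, \emph{On uniqueness and differentiability in the space of Yamabe metrics}, Commun. Contemp. Math. \textbf{7} (2005), 299--310; arXiv:math/0210446.

\bibitem[Aub76a]{Aub1} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem[Aub76b]{Aub2} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. \textbf{55} (1976), 269--296.

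\bibitem[Bes87]{Bes} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BL83]{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem[Dan66]{Dan} J.~M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem[DM74]{DM} V.~F. Dem'yanov and V.~N. Malozemov, \emph{Introduction to minimax}, Wiley, 1974.

\bibitem[ENS20]{ENS} M.~Engelstein, R.~Neumayer and L.~Spolaor, \emph{Quantitative stability for minimizing Yamabe metrics}, arXiv:2009.14362.

\bibitem[FS16]{FS} A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem[Lio85]{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Parts 1 and 2}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~1, 145--201, and no.~2, 45--121.

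\bibitem[LP87]{LP} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem[Mac14]{Mac} H.~Macbeth, \emph{Conformal classes realizing the Yamabe invariant}, arXiv:1411.0193.

\bibitem[Nad96]{Nad} N.~Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

\bibitem[Sch84]{Sch} R.~Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem[Tru68]{Tru} N.~S. Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 265--274.

\end{thebibliography}

\end{document}
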